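# A massless photon and universal charges on a brane in a confining lattice gauge theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that confinement in the bulk localizes a photon on a 3-brane, in a lattice gauge theory with any number of infinite flat extra dimensions. The bulk gauge group is U(n) or SU(n), and it is reduced to a non-compact U(1) on the brane. No semiclassical approximation is made. At strong bulk coupling, the bulk confines, the photon stays massless, and static charges on the brane obey the four-dimensional Coulomb law with a renormalized coupling. For a U(1) bulk, exactly the same coupling governs charges displaced from the brane. This holds for all displacements for suitable exponential profiles of the bulk coupling, and in a finite range of displacements in a homogeneous bulk.

## 1 Introduction and Summary

A brane world in flat space needs a way of keeping gauge fields on the brane. Dvali and Shifman [1] proposed to use confinement: if electric flux can spread along the brane but not in the bulk, a photon should be trapped. Dubovsky and Rubakov [2] formulated a test for any such mechanism, namely that the four-dimensional charge of a particle must not depend on its location in the extra dimensions. They found that the test is passed in an effective Abelian theory of a dual superconductor with one extra dimension, where a string carries the flux of a displaced charge to the brane. They replaced the sum over strings by its saddle point, and remarked that no microscopic higher-dimensional theory with the required phases was known.

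Later work has followed two main routes. A position-dependent gauge coupling gives localized gauge fields and universal charges in any number of dimensions [3, 4]. That analysis is semiclassical, although the coupling grows without bound away from the brane. On the lattice, there is mean-field and numerical evidence for a layer phase [5, 6, 7], and numerical support for the mechanism of Ref. [1] in 2+1 dimensions [8]. Closest to our model is the "hybrid" phase seen in simulations of a five-dimensional SU(2) orbifold, with a confining bulk and a Coulomb potential on the U(1) boundary [9].

On the rigorous side, four-dimensional U(1) theory is known to deconfine [10, 11], but these bounds do not determine the coefficient of the Coulomb law. For a 3-brane, the mechanism of Ref. [1] is used as a conjecture [12, 13]. We know of no earlier proof of the Coulomb law or of charge universality in a higher-dimensional quantum theory with a confining bulk.

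In this paper we give such a proof for a lattice model. The main result is that two static charges at distance $L$ along the brane, and at transverse positions $z_1,z_2$, interact with the potential

$$V(L)=\frac{e_R^2\,q_1q_2}{4\pi L}+o(1/L),\tag{1}$$

where $e_R$ is the residue parameter of the photon propagator and does not depend on $z_1,z_2$. All string configurations and bulk fluctuations are summed, and the number of extra dimensions is arbitrary. The bulk may be non-Abelian for charges on the brane. For displaced charges it is Abelian, as in Ref. [2].

In Section 2 we define the model, state the result precisely, and integrate out the bulk by the strong coupling expansion [14]. In Section 3 we treat the remaining massless interacting theory. There we borrow from work on the dipole gas: homogenization [15], weighted singular integral estimates [16], and the preconditioned Langevin equation with complex sources of Conlon and Dabkowski [17]. Their sources are point-like and bounded in $\ell^p$. Ours are arbitrarily long lines with fluctuating strings attached, so we need different estimates.

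## 2 Confining bulk with a Maxwell field on the brane

### 2.1 Model

Sites are labelled by $(x,z)$, with $x=(t,\mathbf x)\in\mathbb Z^4$ and $z\in\mathbb Z^d$, $d\ge1$. Links and plaquettes contained in $z=0$ belong to the brane, and all others to the bulk. Bulk links carry $g_\ell\in G$, where $G=U(n)$, or $G=SU(n)$ with $n\ge2$. Brane links carry $g_\ell=\exp(iA_\ell Y)$, where $A_\ell\in\mathbb R$ and $Y$ is a fixed non-zero diagonal generator with integer entries. For $G=U(1)$ we take $Y=1$ and write $g_\ell=\mathrm e^{i\theta_\ell}$. The action is

$$S=\frac1{2e^2}\sum_{p\in{\rm brane}}F_p^2-\sum_{p\in{\rm bulk}}\frac{\beta_p}{n}\,{\rm Re\,tr}\,g_p,\qquad F=\mathrm dA,\quad \beta_p=2\mathrm e^{-\sigma_p}.\tag{2}$$

Here $\sigma_p=\sigma(z_p)$ depends only on the transverse position of the centre of $p$. The choice $G=SU(2)$, $Y={\rm diag}(1,-1)$ gives the symmetry pattern of Ref. [1]. Non-compactness of $A$ excludes monopoles from the brane, and corresponds to the vanishing of the condensate there in Ref. [2].

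Let $\delta$ be the adjoint of $\mathrm d$, let $\Delta\geq0$ be the lattice Laplacian on $\mathbb Z^4$, and let $P=\mathrm d\Delta^{-1}\delta$ be the projector onto closed two-forms. The first term of (2) defines a Gaussian field $F$ on $\mathbb Z^4$ with covariance $e^2P$. We first keep bulk plaquettes only in a box $B$, a translate of $[-N,N]^{4+d}$ along the brane. As $N\to\infty$, expectation values have a common limit for all but a vanishing fraction of the positions of $B$ around the origin (Section 3.2). This limit defines $\langle\cdot\rangle$.

Consider a charge $q_j$ at $(\mathbf x_j,z_j)$, $j=1,2$. Let $I_j$ be the unit current on the brane along the segment $0\le t\le T$, $\mathbf x=\mathbf x_j$, and put $h_j=\mathrm d\Delta^{-1}I_j$. Then $(h_j,F)$ is the line integral of $A$ in the Landau gauge. If $z_j\ne0$, we take $G=U(1)$ and integer $q_j$, and choose a path $\Gamma_j$ from $0$ to $z_j$. We orient the strip $S_j=[0,T]\times\{\mathbf x_j\}\times\Gamma_j$ so that its boundary contains $-I_j$. The operator

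$$W_j=\exp\left[iq_j(h_j,F)+iq_j(\partial S_j,\theta)\right]$$

takes the charge out to $z_j$, keeps it there for time $T$, and brings it back. For $z_j=0$ the second term is absent. With $L=|\mathbf x_1-\mathbf x_2|$, the interaction energy is the large-$T$ value of

$$V_T=-\frac1T\ln\frac{\langle W_1W_2\rangle}{\langle W_1\rangle\langle W_2\rangle}.\tag{3}$$

We need a condition saying that the string prefers the path $\Gamma$. Let $\mathcal G$ be the spatial lattice $\mathbb Z^3\times\mathbb Z^d$ with the brane contracted to a point. Give each link the value of $\sigma$ at its centre, and write $\sigma(\cdot)$ for the sum over a set of links. For a given $\kappa>0$, we call the endpoint of $\Gamma$ *pinned* if

$$\sigma(c\setminus\Gamma)-\sigma(c\cap\Gamma)\ge\kappa|c|\tag{4}$$

for every simple closed path $c$ in $\mathcal G$, of length $|c|$.

Below, $L$ is a Euclidean distance, while $|z|$, dist and diam refer to the maximum norm. Constants $C$ never depend on $B$, $T$, $L$ or $z_j$.

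**Theorem.** *Fix $d$, $G$, $Y$, $e>0$ and an integer $Q\ge1$. There is $\kappa$ such that the following holds whenever $\sigma_p\ge\kappa$ for all bulk plaquettes.*

**(A)** *An $R\times T$ fundamental Wilson loop parallel to the brane at $z\neq0$, and the connected correlator of bulk operators $O_p={\rm tr}\,g_p$, obey*

$$|\langle W\rangle|\le C^{R+T}\mathrm e^{-T\min(R,|z|)},\qquad |\langle O_pO_{p'}\rangle_c|\le C\left(\mathrm e^{-{\rm dist}(p,p')}+\mathrm e^{-|z_p|-|z_{p'}|}\right).$$

**(B)** *The propagator $\mathcal C=\langle FF\rangle$ has the massless form $\hat{\mathcal C}(k)=e_R^2\hat P(k)+o(1)$ as $k\to0$, with $0<e_R<\infty$.*

**(C)** *Let $|q_j|\le Q$. Let each charge lie on the brane or, for $G=U(1)$, at a pinned point (with the corresponding $\Gamma_j$). Then for $L\ge L_0=1+4[\sigma(\Gamma_1)+\sigma(\Gamma_2)]/\kappa$,*

$$\limsup_{T\to\infty}\left|V_T-\frac{e_R^2q_1q_2}{4\pi L}\right|\le\frac{\omega(L)}L,$$

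*where $\omega(L)\to0$ as $L\to\infty$, and $\omega$ does not depend on $z_1,z_2$.*

**(D)** *Every point is pinned if $\sigma(z)=4\kappa\sum_{\alpha=1}^d\alpha|z_\alpha|$, or if $d=1$ and $\sigma(z)\ge\kappa(2|z|+1)$. For constant $\sigma$, the points on the coordinate axes with $2|z|+1\le\sigma/\kappa$ are pinned.*

The first profile in (D) is an exponentially decreasing inverse coupling, of the kind used in Refs. [3, 4]. The second includes an exponentially growing string tension, as in the explicit example of Ref. [2].

### 2.2 Integrating out the bulk

For $f(A)=\sum_Jc_J\mathrm e^{i(J,A)}$, where $J$ runs over integer currents of finite support, define

$$\|f\|_\lambda=\sum_J|c_J|\mathrm e^{\lambda|J|},\qquad |J|=\sum_\ell|J_\ell|.$$

This norm is submultiplicative. The parameter $\lambda$, and $\rho$, $\varepsilon$ below, will be fixed in Section 3.1.

We use the cluster expansion in the following form [18]. A polymer $\gamma$ is supported on a set of bulk plaquettes connected through bulk links. Its size $|\gamma|$ is at least the number of these plaquettes. Polymers are compatible if they share no bulk link. Suppose that the activities obey

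$$\sum_{\gamma\ni p}\|\zeta(\gamma)\|_\lambda\,\mathrm e^{(\lambda+3)|\gamma|}\le\varepsilon\tag{5}$$

for all $p$, with $\varepsilon$ below a constant depending on $d$. Then the logarithm of the partition function is a sum $\sum_X\varphi(X)$ over connected clusters, and

$$\sum_{X\ni p}\|\varphi(X)\|_\lambda\,\mathrm e^{(\lambda+2)|X|}\le\varepsilon,\tag{6}$$

where $|X|$ is the total size. Each $\varphi(X)$ is a combinatorial factor times a product of activities, so the scalar theorem applies to our norm.

Write each bulk plaquette weight as one plus a remainder. A bulk plaquette contains at most one brane link, so at fixed bulk links the remainder has norm at most $\exp(\beta_p\mathrm e^{\lambda\|Y\|})-1$. The activity of a connected set is the Haar integral of the product of its remainders. There are at most $C^k$ connected sets of size $k$ through a given plaquette. Hence (5) holds for any given $\lambda,\varepsilon$ once $\kappa$ is large.

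The bulk integral is therefore a constant times $\mathrm e^{-U_0}$, where

$$U_0=\sum_{J\ne0}c_J\mathrm e^{i(J,A)},\qquad \sum_{J:\,J_\ell\ne0}|c_J|\mathrm e^{\lambda s(J)}\le C\varepsilon,\qquad s(J)=|J|+{\rm diam}\,J.\tag{7}$$

Every activity is gauge invariant, so only conserved currents appear. The function $U_0$ is real, and it is even in $A$ by complex conjugation of the links.

For each conserved $J$, an axial gauge in the smallest box containing $J$ gives a two-form $\Sigma_J$ in that box with $\delta\Sigma_J=J$ and $\sum_p|\Sigma_{J,p}|\le Cs(J)^2$. We average over the corner and the ordering of the axes, so that $\Sigma_J$ respects the lattice symmetries. Replacing $(J,A)$ by $(\Sigma_J,F)$ defines $U_0$ on all two-forms.

We shall need complex arguments of the form

$$F+\mathrm da,\qquad F\ \text{real},\quad |a_\ell|\le\rho.\tag{8}$$

There $|\mathrm e^{i(\Sigma_J,F+\mathrm da)}|\le\mathrm e^{\rho|J|}$. Take $\lambda=\rho+4$. A current contributes to $\partial_{p_1}\cdots\partial_{p_k}U_0$ only if its box contains all the $p_i$. Summing (7) over $\ell$ then gives, on the convex set (8),

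$$|\partial_{p_1}\cdots\partial_{p_k}U_0|\le C\varepsilon\,\mathrm e^{-{\rm diam}\{p_1,\dots,p_k\}},\qquad k=1,2,3.\tag{9}$$

The constant in (9) is independent of $\rho$, $\varepsilon$ and $\kappa$.

Let us prove (A), working at fixed real $A$. Expand the Wilson loop in the remainders, and let $X$ be the set of plaquettes connected to the loop. By (6), the sum over the other plaquettes, divided by the partition function, is at most $C^{|X|+R+T}$.

Consider one of the $T$ time slices. The time-like plaquettes of $X$ must join the time-like link on one side of the loop either to the link on the other side or to the brane. Otherwise we could multiply all links joined to it by a non-trivial central element. This would change $W$ by a phase and leave the rest of the integrand unchanged, so the integral would vanish. Thus $|X|\ge T\min(R,|z|)$. The terms with $|X|=k$ sum to at most $C^{R+T}(C\mathrm e^{-\kappa})^k$, which proves the first bound.

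Next insert $(1+aO_p)(1+a'O_{p'})$ with small complex $a,a'$, and apply Cauchy's estimate to (6). The covariance at fixed $A$ comes from clusters containing both plaquettes, and is at most $C\mathrm e^{-{\rm dist}(p,p')}$. The mean of $O_p$ depends on $A$ only through clusters reaching the brane, so it varies by at most $C\mathrm e^{-|z_p|}$. Averaging over $A$ gives the second bound.

### 2.3 Strings attached to displaced charges

For $G=U(1)$, expand each plaquette weight in characters, with normalized coefficients $t_p(k)=\mathrm I_k(\beta_p)/\mathrm I_0(\beta_p)$. The power series of the Bessel function gives, for $\beta_p\le1$,

$$\frac{\mathrm e^{-\sigma_p|k|}}{2\,|k|!}\le t_p(k)\le\mathrm e^{-\sigma_p|k|}.$$

Put $n^0=q_1S_1+q_2S_2$. Integration over the bulk links forces the flux to be $m-n^0$, where $m$ is an integer surface with boundary only on the brane. Extract the factor $\prod_pt_p(n^0_p)$. The connected components of $m$ are then polymers of size $|m|=\sum_p|m_p|$, with activities

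$$\zeta(m)=\mathrm e^{i(\partial m,A)}\prod_p\frac{t_p(m_p-n_p^0)}{t_p(n_p^0)}.$$

Since $|m_p-n^0_p|-|n_p^0|\ge-|m_p|$ and $|\partial m|\le|m|$,

$$\|\zeta(m)\|_\lambda\le(2\,Q!\,\mathrm e^\lambda)^{|m|}\mathrm e^{-\mathcal E(m)},\qquad \mathcal E(m)=\sum_{p\notin S_1\cup S_2}\sigma_p|m_p|-\sum_{p\in S_1\cup S_2}\sigma_p|m_p|.$$

We claim that $\mathcal E(m)\ge\kappa|m|/2$. Space-like plaquettes, and time slices that miss the strips, satisfy this term by term. In any other slice, the time-like part of $m$ is a conserved integer flow on $\mathcal G$. Decompose it into simple closed paths without cancellations, so that both $\mathcal E$ and $|m|$ are additive.

A path meeting at most one of $\Gamma_1,\Gamma_2$ contributes at least $\kappa|c|$, by (4). A path meeting both visits the contracted brane at most once, so it crosses between them in the bulk and has $|c|\ge L$. For $L\ge L_0$ it contributes at least $\kappa|c|-2\sigma(\Gamma_1)-2\sigma(\Gamma_2)\ge\kappa|c|/2$. This proves the claim.

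Consequently (5) holds for large $\kappa$ with both strips, one strip or none. Denote the cluster terms in these cases by $\varphi^{12},\varphi^j,\varphi^0$, and set

$$U_j=-\sum_X(\varphi^j-\varphi^0),\qquad U_{12}=-\sum_X(\varphi^{12}-\varphi^1-\varphi^2+\varphi^0).$$

Only clusters meeting $S_j$ contribute to $U_j$, and only clusters meeting both strips contribute to $U_{12}$. We drop the $J=0$ part of $U_j$, which cancels in (3). For a charge on the brane, $U_j=U_{12}=0$.

A cluster that contains a brane link $\ell$ and meets $S_j$ has $|X|\ge{\rm dist}(\ell,I_j)$. Hence (7) holds for $U_j$ with an extra factor $\mathrm e^{-{\rm dist}(\ell,I_j)}$ on the right, and for $U_{12}$ with both such factors. The $J=0$ part of $U_{12}$ comes from clusters of size at least $L/2$ through one of the at most $TL$ plaquettes of $S_1$. Therefore, on the set (8),

$$|\partial_{p_1}\cdots\partial_{p_k}U_j|\le C\varepsilon\,\mathrm e^{-{\rm diam}\{p_i\}-{\rm dist}(p_1,I_j)},\qquad |U_j|\le CT,\qquad |U_{12}|\le CT\mathrm e^{-L/4},\tag{10}$$

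and the first bound holds for $U_{12}$ as well. *These estimates do not depend on the lengths of the strings.*

For $s\in[0,1]^3$ define

$$Z(s)=\left\langle\mathrm e^{i(h,F)-U(F)}\right\rangle,\qquad h=s_1q_1h_1+s_2q_2h_2,\quad U=s_1U_1+s_2U_2+s_3U_{12}.$$

The ratio in (3) equals $Z(1,1,1)/[Z(1,0,0)Z(0,1,0)]$.

### 2.4 Pinned positions

To prove (D), choose a spanning tree of $\mathbb Z^d$, and let $D(z)$ be the $\sigma$-length of the tree path $\Gamma$ from $0$ to $z$. The copies of this tree over all $\mathbf x$ form a spanning tree of $\mathcal G$. Each remaining link $b$ closes a cycle in it, of length $l_b$. Write $D_b$ for the absolute change of $D$ along $b$. All points are pinned provided that

$$\sigma_b\ge D_b+\kappa l_b\quad\text{for all links outside the tree}.\tag{11}$$

Indeed, a closed path $c$ crosses each generic level of $D$ an even number of times, while $\Gamma$ crosses it at most once. So $\sum_{c\setminus\Gamma}D_b\ge\sigma(c\cap\Gamma)$. The left side of (4) is then at least $\kappa\sum l_b$, summed over the non-tree links of $c$. This is at least $\kappa|c|$, since $c$ is the sum of the corresponding cycles.

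A link parallel to the brane has $D_b=0$ and $l_b=2\sum_\alpha|z_\alpha|+1$. It satisfies (11) for both profiles in (D), which settles $d=1$.

For $\sigma=4\kappa\sum\alpha|z_\alpha|$, take the tree in which one reaches the origin by reducing first $z_d$ to zero, then $z_{d-1}$, and so on. Then

$$D(z)=2\kappa\sum_{\alpha,\alpha'}\min(\alpha,\alpha')|z_\alpha||z_{\alpha'}|.$$

A transverse link in direction $\alpha$ lies outside the tree when $u=\sum_{\alpha'>\alpha}|z_{\alpha'}|\ge1$. For such a link $l_b=2+2u\le4u$, while

$$\sigma_b-D_b=4\kappa\sum_{\alpha'>\alpha}(\alpha'-\alpha)|z_{\alpha'}|\ge4\kappa u.$$

Thus (11) holds.

Finally, let $\sigma$ be constant and $\Gamma$ straight. A closed path with $a\le|z|$ links on $\Gamma$ has at least $a$ further links in the same direction, and at least one link in another direction. The left side of (4) is therefore at least $\sigma|c|/(2a+1)$. This completes the proof of (D).

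## 3 Interaction at large distances

### 3.1 Field of static charges

We regard two-forms as functions of $x$ with six components. The operator $P$ has unit norm in $\ell^2$. Its kernel is $O(|x|^{-4})$, and the first differences of the kernel are $O(|x|^{-5})$ [19]. By the weighted Calderón–Zygmund theorem [20], such an operator is bounded in $\ell^2(w)$ whenever the product of the averages of $w$ and $1/w$ over a cube is bounded uniformly in the cube. Its norm is controlled by this bound alone.

Put $r_j=1+|\mathbf x-\mathbf x_j|$ and $r=\min(r_1,r_2)$. We use the norms

$$[u]_y^2=\sum_x\frac{|u(x)|^2}{(1+|x-y|)^{7/2}},\qquad \|u\|_{(b)}^2=\sum_x\Big(\frac{r_2}{r_1}\Big)^b|u(x)|^2,\quad |b|\le\tfrac52 .$$

The average of $(1+|x-y|)^{-7/2}$, or of $r_j^{-|b|}$, over a cube is at most a constant times its minimum there. Hence the theorem applies, uniformly in $y$ and $L$. Matrices with exponentially decaying entries are also bounded in these norms.

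The form $h_j$ is the convolution of $I_j$ with a kernel that is $O(|x|^{-3})$. Young's inequality in $t$ gives

$$|h_j|\le Cr_j^{-2},\qquad \sum_t|h_j(t,\mathbf x)|^2\le CTr_j^{-4}.\tag{12}$$

Summing over $t$ in the first norm leaves a three-dimensional convolution of the powers $-5/2$ and $-4$. In the second norm we meet $\sum_{\mathbf x}r_2^{b-4}r_1^{-b}\le C/L$. Thus

$$[h_j]_y\le Cr_j(y)^{-5/4},\qquad \|h_2\|^2_{(b)},\ \|h_1\|^2_{(-b)}\le CT/L\quad\text{for }\tfrac32\le b\le\tfrac52 .\tag{13}$$

Now introduce a stochastic time $\tau$. Let $\xi_\tau$ be independent stationary Gaussian processes, one per brane plaquette, with covariance $\mathrm e^{-|\tau-\tau'|}$. Write $\mathbb E$ for the average over them, and put $(Ku)_\tau=\int_{-\infty}^\tau\mathrm e^{\tau'-\tau}u_{\tau'}\,d\tau'$. In a finite box, consider

$$F=eP\xi-e^2KP\,\nabla U_0(F).\tag{14}$$

By (9), for small $e^2\varepsilon$ this is a contraction in $\sup_\tau\ell^2$ for $F-eP\xi$. The solution is stationary and odd in $\xi$.

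For the finitely many linear functionals of $F$ on which $U_0$ and any given observable depend, (14) is an ordinary Langevin equation, with the Gaussian covariance as its mobility matrix. It leaves the Gaussian measure weighted by $\mathrm e^{-U_0}$ invariant. Since any two solutions approach each other exponentially, $F_\tau$ has this distribution. The same reasoning applies after adding a real linear term, or another real interaction obeying (9).

In the presence of the charges we seek the field as $F+\eta$, where

$$\eta=e^2P\Big\{ih-K\big[\nabla U_0(F+\eta)-\nabla U_0(F)+\nabla U(F+\eta)\big]\Big\}.\tag{15}$$

We solve this among closed square-summable forms satisfying, for all $\tau$ and $y$,

$$|\eta(y)|\le[\eta]_y\le Mr(y)^{-5/4}.\tag{16}$$

Such a form equals $\mathrm da$ with $a=\delta\Delta^{-1}\eta$, and

$$|a(x)|\le CM\sum_{\mathbf y}(1+|\mathbf x-\mathbf y|)^{-2}r(\mathbf y)^{-5/4}\le C_1M,$$

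because $2+5/4>3$. So $F+\eta$ lies in the set (8) if $\rho=C_1M$.

By (9), (10) and (13), the norm $[\,\cdot\,]_y$ of the right side of (15) is at most $C_2e^2(Q+\varepsilon+\varepsilon M)\,r(y)^{-5/4}$. Its Lipschitz constant in $\sup_\tau\ell^2$ is at most $C_2e^2\varepsilon$. The constants $C_1,C_2$ do not depend on $M,\rho,\varepsilon,\kappa$. We now choose, in this order:

- $M=2C_2e^2(Q+1)$, $\rho=C_1M$ and $\lambda=\rho+4$;
- $\varepsilon\le1$ so small that (6) applies, $C_2e^2\varepsilon\le1/2$, and all Neumann series below have ratio at most $1/2$;
- $\kappa$ so large that the estimates of Section 2 hold.

Then (15) has a unique solution obeying (16), and its $\ell^2$ norm is at most $C\sqrt T$.

It remains to justify the use of a complex field. Write $U=U'+iU''$, where $U',U''$ are sums of the type (7) that are real for real $F$. Replace $i$, here and in front of $h$, by a complex parameter $\nu$. We take $C_2$ large enough to cover $|\nu|<2$ and complex $|s_a|<2$. The iterates of (15) converge uniformly, so $\eta$ is analytic in $\nu$ and $s$.

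For real $\nu$ and $s$, $F+\eta$ is the stationary Langevin process of the perturbed measure. Therefore

$$\big\langle O\,\mathrm e^{\nu(h,F)-U'-\nu U''}\big\rangle=\big\langle\mathrm e^{\nu(h,F)-U'-\nu U''}\big\rangle\;\mathbb E\,O(F+\eta)\tag{17}$$

for $O=(h_j,F)$, $U_j$ or $U_{12}$. Both sides are analytic in $\nu$, so (17) holds at $\nu=i$. It gives linear differential equations for $Z(s)$ with bounded coefficients, so $Z$ has no zeros. Since $Z$ is real by charge conjugation, it is positive, and

$$\partial_{s_j}\ln Z=\mathbb E\big[iq_j(h_j,F+\eta)-U_j(F+\eta)\big],\qquad \partial_{s_3}\ln Z=-\mathbb E\,U_{12}(F+\eta).\tag{18}$$

In particular $|\ln Z|\le CT$, uniformly in the box.

Differentiating (15), we obtain

$$\partial_{s_1}\partial_{s_2}\ln Z=\mathbb E(f_1,\mathcal Rf_2),\qquad f_j=iq_jh_j-\nabla U_j(F+\eta),\qquad \mathcal R=(1+e^2KPH)^{-1}e^2KP,\tag{19}$$

where $H$ is the Hessian of $U_0+U$ at $F+\eta$, and the pairing is bilinear. For stationary processes we include $\mathbb E$ in $\|\cdot\|_{(b)}^2$. Then $K$ has norm at most one, and $\mathcal R$ and its transpose are bounded in every norm $\|\cdot\|_{(b)}$.

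Let $H_0$ and $\mathcal R_0$ be the same operators at $s=0$. The response to a real linear source gives the vacuum propagator,

$$\mathcal Ch=\mathbb E\,\mathcal R_0h.\tag{20}$$

### 3.2 Zero mode

We first remove the box. A square-integrable, translation-covariant function of the noise has a spectral representation in a momentum $\vartheta$. If its mean vanishes, ergodicity excludes an atom at $\vartheta=0$. On such fields $P$ acts as the multiplier $\hat P(\vartheta)$, with norm at most one.

Fields odd in $\xi$ have zero mean, and $\nabla U_0$ preserves oddness. So (14), with the infinite-volume $U_0$, is a contraction in mean square on translation-covariant odd fields. Its solution $F^\infty$ is unique, and hence covariant under the hypercubic group.

Let $\chi$ be the indicator of the brane part of $B$. Let $U_0^B,F^B$ denote the quantities in the box, and put $\mathcal Y=\nabla U_0(F^\infty)$. Then

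$$\chi(F^B-F^\infty)=-e^2K\chi\Big\{P\big[\nabla U_0^B(F^B)-\nabla U_0^B(F^\infty)\big]+P\big[\nabla U_0^B(F^\infty)-\chi\mathcal Y\big]+\big[P\chi-\chi P\big]\mathcal Y\Big\}.$$

In the mean square $\ell^2$ norm, the first term is at most half of the left side. By (6), the second bracket decays exponentially away from the boundary, so its squared norm is $O(N^3)$.

The squared norm of the third term, divided by the volume, is bounded by the integral over the spectral measure of $\mathcal Y$ of a Fejér average in $k$ of $\|\hat P(\vartheta+k)-\hat P(\vartheta)\|^2$. This tends to zero, because $\hat P$ is bounded and is continuous for $\vartheta\ne0$. Hence

$$N^{-4}\,\mathbb E\sum_{x\in B}|F^B(x)-F^\infty(x)|^2\to0 .$$

Equivalently, $F^B\to F^\infty$ locally in mean square, for all but a vanishing fraction of the positions of the box. All our observables then converge. The cluster sums converge uniformly, and $(h_j,F)$ is uniformly approximated by finite sums because $\|\mathcal C\|\le2e^2$. The Neumann series in (20) converges term by term. Thus (A) and (20) hold in infinite volume, and the limit of $Z$ is positive.

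We now prove (B), using the standard separation of the mean from the fluctuation (cf. Refs. [15, 21]). The field $u=\mathcal R_0h$ obeys $u=e^2Ph-e^2KPH_0u$. Subtracting its mean gives

$$u=\mathbb Eu-e^2KP(1-\mathbb E)H_0u .$$

Solving for $u$ and inserting the result into the averaged equation, we find

$$\mathcal C=(1+e^2P\Pi)^{-1}e^2P,\qquad \Pi=\mathbb E\,H_0\big[1+e^2KP(1-\mathbb E)H_0\big]^{-1}.\tag{21}$$

The operator $\Pi$ is translation invariant, and $\|\Pi\|\le C\varepsilon$.

To find its symbol $\hat\Pi(k)$, apply the series (21) to $\mathrm e^{ikx}$ times translation-covariant fields. On these, $H_0$ is norm-continuous in $k$ by (9). The operator $P(1-\mathbb E)$ acts as $\hat P(k+\vartheta)$ on fields with no atom at $\vartheta=0$. By dominated convergence it is strongly continuous at $k=0$. Every term of the series therefore has a limit as $k\to0$, and so does the sum.

The limit is a real $6\times6$ matrix commuting with the hypercubic group. Reflections make it diagonal, and permutations make its diagonal entries equal to a single number $\Pi_0$. Equation (21) becomes

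$$\hat{\mathcal C}(k)=e_R^2\hat P(k)+o(1),\qquad \frac1{e_R^2}=\frac1{e^2}+\Pi_0,\qquad e^2|\Pi_0|\le\tfrac12,\tag{22}$$

which is (B). The matrix $\hat P(k)$ is the field strength propagator of a massless four-dimensional photon. By (A), long-range correlations of bulk plaquettes fall off exponentially with the distance from the brane.

The renormalization is non-trivial. In a homogeneous U(1) bulk, the smallest polymers that depend on $A$ consist of five faces of a cube standing on the brane. They give $U_0=-4d(\beta/2)^5\sum_p\cos F_p$, with corrections of order $\beta^6$ in the sense of (7). The free variance of $F_p$ is $e^2/2$, so

$$\frac1{e_R^2}=\frac1{e^2}+\frac d8\,\beta^5\,\mathrm e^{-e^2/4}+O(\beta^6).$$

### 3.3 Potential between test charges on the brane

Consider $v_T=T^{-1}(h_1,\mathcal Ch_2)$. For $\mathcal C=P$, its limit as $T\to\infty$ is the three-dimensional lattice Green function, $1/(4\pi L)+O(L^{-3})$ [19]. We must show that $\mathcal D=\mathcal C-e_R^2P$ contributes $o(1/L)$. This does not follow from (22) alone, so we treat short and long wavelengths separately.

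Let $\varrho$ be the normalized indicator of a spatial cube of side $l=\lceil aL\rceil$, with $a$ small, and put $\bar h_2=\varrho*\varrho*h_2$. Let $\mu(k)$ be the supremum of $\|\hat{\mathcal D}\|$ over momenta smaller than $k$. By (22), $\mu(k)\to0$ as $k\to0$. At large $T$ the frequency integral concentrates at $k_0=0$, so

$$\limsup_{T\to\infty}\frac{|(h_1,\mathcal D\bar h_2)|}T\le C\int d^3k\,\frac{|\hat\varrho(\mathbf k)|^2\mu(2|\mathbf k|)}{\mathbf k^2}\le\frac Cl\left[\mu(2l^{-1/2})+l^{-1}\right].\tag{23}$$

Here we split the integral at $|\mathbf k|=l^{-1/2}$, and used $\int|\hat\varrho|^2\le Cl^{-3}$ and $\int|\hat\varrho|^2/\mathbf k^2\le C/l$.

Spatial differences of $h_2$ obey (12) with $r_2^{-2}$ replaced by $r_2^{-3}$. Hence

$$\sum_t|h_2-\bar h_2|^2\le CT\min(r_2^{-4},l^2r_2^{-6}),\qquad \|h_2-\bar h_2\|_{(2)}^2\le CTl/L^2 .$$

By (20), $\mathcal D$ is bounded in $\|\cdot\|_{(2)}$. Together with (13), this gives

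$$T^{-1}|(h_1,\mathcal D(h_2-\bar h_2))|\le CL^{-1}\sqrt{l/L}.\tag{24}$$

Multiply (23) and (24) by $L$, let $L\to\infty$, and then let $a\to0$. We obtain

$$\limsup_{T\to\infty}\Big|v_T-\frac{e_R^2}{4\pi L}\Big|=o(1/L).\tag{25}$$

### 3.4 Charge universality

The last step is to compare the full potential, for finite and possibly displaced charges, with $q_1q_2v_T$. We work in a finite box. By (18) and (10), changing $s_3$ from $0$ to $1$ changes $\ln Z$ by $O(T\mathrm e^{-L/4})$. Therefore

$$-TV_T=\int_0^1\!\!\int_0^1ds_1\,ds_2\ \mathbb E(f_1,\mathcal Rf_2)\big|_{s_3=0}+O(T\mathrm e^{-L/4}).\tag{26}$$

The integrand differs from $-q_1q_2(h_1,\mathcal Ch_2)$ in two ways.

First, $f_j$ contains $\nabla U_j$, which describes the fluctuating end of the string. By (10) this term is concentrated near $I_j$, so

$$\|\nabla U_2\|^2_{(2)},\ \|\nabla U_1\|_{(-2)}^2\le CT/L^2 .$$

Using (13) and the boundedness of $\mathcal R$, we get

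$$\mathbb E(f_1,\mathcal Rf_2)=-q_1q_2\,\mathbb E(h_1,\mathcal Rh_2)+O(TL^{-3/2}).\tag{27}$$

Second, the charges and their strings modify the medium, so that $\mathcal R\ne\mathcal R_0$. We have

$$\mathcal R-\mathcal R_0=-\mathcal R_0(H-H_0)\mathcal R .$$

The bound (9) on third derivatives, together with (10) and (16), gives

$$|(H-H_0)_{pp'}|\le C\,\mathrm e^{-{\rm dist}(p,p')/2}\,r(p)^{-5/4}.$$

Since $\max(r_1,r_2)\ge L/2$,

$$r^{-5/4}\le r^{-1/2}\le CL^{-1/2}\left[(r_2/r_1)^{1/2}+(r_1/r_2)^{1/2}\right].$$

Put $u_1=\mathcal R_0^{\,t}h_1$ and $u_2=\mathcal Rh_2$. The Schwarz inequality and (13) yield

$$|\mathbb E(u_1,(H-H_0)u_2)|\le CL^{-1/2}\left(\|u_1\|_{(-3/2)}\|u_2\|_{(5/2)}+\|u_1\|_{(-5/2)}\|u_2\|_{(3/2)}\right)\le CTL^{-3/2}.\tag{28}$$

Combining (20) and (26)–(28), we arrive at

$$\left|V_T-q_1q_2\,v_T\right|\le CL^{-3/2}.\tag{29}$$

The constant is independent of the box, of $T$, and of the transverse positions, so (29) persists as $N\to\infty$. The function $v_T$ is a property of the vacuum and contains no reference to $z_1,z_2$. Equations (25) and (29) prove (C), and complete the proof of the theorem.

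### 3.5 Discussion

Equation (29) is a quantitative form of charge universality. The string contributes to the self-energy, which is subtracted in (3). Apart from that, its whole effect on the potential, and the effect of the non-linear response of the vacuum, are $O(L^{-3/2})$. The Coulomb coefficient receives no position-dependent correction of any size.

The action (2) is also a lattice version of the action with a brane kinetic term [22]. Reference [2] found that its semiclassical treatment fails to give universal charges for $d\ge2$. There is no conflict with our result, which concerns a bulk that is strongly coupled at the cutoff. In this regime the same action localizes the photon through confinement, for every $d$.

The theorem has definite limits. The lattice spacing is fixed, and we make no claim about a continuum limit. The brane is rigid and is put in by hand, and the gauge field on it is Abelian and non-compact. Displaced charges are treated only for $G=U(1)$. In a homogeneous bulk the proof covers displacements along an axis up to a distance of order $\ln(1/\beta)$. We have not proved universality for larger or off-axis displacements in that case, or for non-Abelian quarks in the bulk. For the position-dependent profiles in (D), there is no restriction on the positions of the charges.
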